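# A short proof of the weak Harnack inequality and Hölder estimate for nonlocal operators with singular anisotropic kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the weak Harnack inequality and the Hölder estimate of Chaker and Kassmann. A maximum principle, applied once in each variable, bounds the Green operator from below. The weak Harnack inequality then follows by comparing a supersolution with the Green potential of one of its level sets. We use no Moser iteration, no Sobolev embedding, and no lemma of John–Nirenberg, Bombieri–Giusti or Krylov–Safonov type.

## 1. Results and background

### Setting

Let $\alpha_1,\dots,\alpha_d\in(0,2)$, $\alpha=\max_k\alpha_k$ and $\beta=\sum_k1/\alpha_k$. The boxes and the reference kernel are
$$M_r(z)=\prod_{k=1}^d\big(z_k-r^{\alpha/\alpha_k},\,z_k+r^{\alpha/\alpha_k}\big),\qquad M_r=M_r(0),\qquad |M_r|=2^dr^{\alpha\beta},$$
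$$\mu_{\rm ax}(x,dy)=\sum_{k=1}^d\alpha_k(2-\alpha_k)\,|x_k-y_k|^{-1-\alpha_k}\,dy_k\prod_{i\ne k}\delta_{x_i}(dy_i).$$
For a measurable family of measures $\mu(x,dy)$ on $\mathbb R^d$, put
$$\mathcal E_D(u,v)=\int_D\int_D(u(x)-u(y))(v(x)-v(y))\,\mu(x,dy)\,dx,\qquad \Gamma u(x)=\int_{\mathbb R^d}(u(x)-u(y))^2\mu(x,dy).$$
We write $\mathcal E=\mathcal E_{\mathbb R^d}$ and $\mathcal E_D(u)=\mathcal E_D(u,u)$. A superscript "ax" refers to $\mu_{\rm ax}$. We assume the hypotheses of [3], with a constant $\Lambda\ge1$.

* **(A1)** $\sup_x\int(1\wedge|x-y|^2)\,\mu(x,dy)<\infty$, and $\int_A\mu(x,A')\,dx=\int_{A'}\mu(x,A)\,dx$ for all measurable $A,A'$.
* **(A2)** $\Lambda^{-1}\mathcal E^{\rm ax}_Q(w)\le\mathcal E_Q(w)\le\Lambda\mathcal E_Q^{\rm ax}(w)$ for all $w\in L^2_{\rm loc}$ and all $Q=M_r(z)$ with $z\in M_1$, $r\le1$.
* **(A3)** $\sup\Gamma\tau\le\Lambda\sup\Gamma^{\rm ax}\tau$ for every cutoff $\tau$. A cutoff is a $C^1$ function with $|\tau|\le1$ such that, for some $z\in M_1$, $\rho\le1$ and $R>\rho$, we have $\tau=1$ on $M_\rho(z)$, $\operatorname{supp}\tau\subset M_R(z)$ and $|\partial_k\tau|\le2/(R^{\alpha/\alpha_k}-\rho^{\alpha/\alpha_k})$.

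Let $V(D)$ be the space of measurable $u:\mathbb R^d\to\mathbb R$ with $\int_D(u^2+\Gamma u)<\infty$. Let $H(D)$ be the subspace of functions that vanish outside $D$. By symmetry, these are the spaces $V^\mu(D|\mathbb R^d)$ and $H^\mu_D(\mathbb R^d)$ of [3]. The tail of $u$ is
$$T_u(x)=2\int_{\mathbb R^d}u^-(y)\,\mu(x,dy).$$

Fix $N\ge\max\{1,\beta\}$, $q\in(N,\infty]$ and $f\in L^q(M_1)$.

**Theorem 1 (weak Harnack inequality).** *Let $0<p<N/(N-1)$, with any finite $p$ allowed if $N=1$. Suppose that $u\in V(M_1)$, that $u\ge0$ in $M_1$, and that $\mathcal E(u,\varphi)\ge(f,\varphi)$ for all bounded nonnegative $\varphi\in H(M_1)$. Then*
$$\Big(\frac1{|M_{1/2}|}\int_{M_{1/2}}u^p\Big)^{1/p}\le C\Big(\inf_{M_{1/2}}u+\|T_u\|_{L^q(M_{15/16})}+\|f\|_{L^q(M_{15/16})}\Big).$$

**Theorem 2 (Hölder estimate).** *Suppose that $u\in V(M_1)$ and that $\mathcal E(u,\varphi)=(f,\varphi)$ for all bounded nonnegative $\varphi\in H(M_1)$. Then for almost all $y,z\in M_{1/2}$,*
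$$|u(y)-u(z)|\le C|y-z|^\kappa\big(\|u\|_{L^\infty(\mathbb R^d)}+\|f\|_{L^q(M_{15/16})}\big).$$

*The constants $C$ and $\kappa\in(0,1)$ depend only on $d,\Lambda,N,q$ and, in Theorem 1, on $p$.*

With $N=\max\{1,\beta\}$, these contain both main theorems of [3]. Theorem 2 is the Hölder estimate stated there. Taking $p=1/2$ in Theorem 1 and dividing by the constant gives the weak Harnack inequality exactly as stated there:
$$\inf_{M_{1/4}}u\ge c\Big(\frac1{|M_{1/2}|}\int_{M_{1/2}}u^{p}\Big)^{1/p}-\sup_{M_{15/16}}T_u-\|f\|_{L^q(M_{15/16})}.$$

### Previous proofs

Chaker and Kassmann [3] follow Dyda and Kassmann [7], who treated equal orders. They prove an anisotropic Sobolev inequality by Fourier analysis in Lorentz spaces, and run Moser's iteration for negative powers of $u$. To reach a small positive power, they show that $\log u\in\mathrm{BMO}$ and cite the John–Nirenberg theorem for doubling spaces.

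Chaker, Kassmann and Weidner [4] prove a parabolic version with $p=1$, bounded $f$, and constants that stay bounded as $\alpha_k\to2$. They use two Moser iterations, a weighted Poincaré inequality and the Bombieri–Giusti lemma. Chaker and Kim [5] treat nonlinear operators. Hu and Yu [11] prove a weak Harnack inequality for general Dirichlet forms from a lemma of growth and the John–Nirenberg theorem.

Hölder continuity alone can be obtained from a Caccioppoli inequality, De Giorgi's iteration on shrinking balls and a logarithmic estimate; see Grigor'yan, Hu and Hu [9] and Schleef [15]. In that approach an $L^p$ estimate needs a further step, such as the Krylov–Safonov covering argument in [6]. Prasad [14] avoids coverings for kernels that are pointwise comparable to an isotropic one, which is not the case here.

### What is new

The contribution is the proof. Let $G$ be the Green operator of $M_{15/16}$.

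1. A maximum principle (Lemma 5) turns lower bounds for averages of a potential into pointwise lower bounds. The cutoff enters additively, so we need neither a Caccioppoli inequality nor shrinking boxes.
2. The logarithmic estimate, on a single box, bounds $(G1_E,1_F)$ from below for sets $E,F$ that are not too small. Since $G$ is symmetric, step 1 applies in each variable. This gives $Gg\ge c\int_{M_{1/2}}g$ on $M_{1/2}$ for $g\ge0$.
3. That bound is linear in $g$, so it applies to the indicator of an arbitrarily small level set of $u$. One comparison then proves Theorem 1.

Steps 2 and 3 replace the John–Nirenberg lemma and its substitutes. They reverse the usual order, in which Green function bounds are deduced from a Harnack inequality (as in [10]). With no extra work they give the range $p<\beta/(\beta-1)$ for $\beta>1$, which is the optimal range for the fractional Laplacian. They also remove the condition $q>2$ from the weak Harnack inequality of [3]. The method uses linearity and symmetry, so it does not cover the nonlinear results of [5, 15].

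The ingredients have classical sources. The truncation in Lemma 5 is Stampacchia's [16], and additive barriers appear in Caffarelli, Chan and Vasseur [2]. The logarithmic test function is Moser's [13]; see [12] for the nonlocal case. Combining it with symmetry is analogous to Nash's lower bound for the heat kernel, as presented in [8]. Sections 2 and 6 are short versions of standard arguments (compare [3, 7, 11]). No result from these papers is used below.

## 2. Preliminaries

Write
$$K=M_{1/2}\ \subset\ B=M_{3/4}\ \subset\ \Omega=M_{15/16},\qquad V=V(\Omega),\qquad H=H(\Omega).$$
Since $1\le\alpha\beta\le2N$, these three boxes have volume comparable to $1$. We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and $[v]_E$ for the mean of $v$ over $E$. A *test function* is a bounded nonnegative element of $H$.

By (A1), the measure $\mu(x,dy)\,dx$ is $\sigma$-finite and symmetric off the diagonal, and the diagonal plays no role. Also, a Lebesgue null set is $\mu(x,\cdot)$-null for almost every $x$. We may therefore read inequalities between functions almost everywhere, and $\inf$, $\sup$, $\operatorname{osc}$ in the essential sense.

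The space $V$ contains the constants. It is stable under composition with Lipschitz functions and under products of bounded elements. For $u\in V$ and $\varphi\in H$, the integral $\mathcal E(u,\varphi)$ converges absolutely.

**Lemma 3.** *There is $C_0$ such that every box $Q=M_r(z)\subset M_1$ has the following properties.*

**(P)** *For all $w\in L^2(Q)$,*
$$\frac1{|Q|}\int_Q\int_Q(w(x)-w(y))^2\,dx\,dy\le C_0r^\alpha\mathcal E_Q(w).$$

**(C)** *There is a function $\tau_Q$ with $1_{M_{15r/16}(z)}\le\tau_Q\le1_Q$ and $\Gamma\tau_Q\le C_0r^{-\alpha}$.*

*Proof.* On an interval $I$ of length $\ell$, and for $a\in(0,2)$, the inequality
$$\frac1\ell\int_I\int_I(w(s)-w(t))^2\,ds\,dt\le b\,\ell^{a}\int_I\int_I\frac{(w(s)-w(t))^2}{|s-t|^{1+a}}\,ds\,dt\tag{1}$$
holds with $b=1$, because $|s-t|\le\ell$. Write $Q=\prod_k I_k$, so that $|I_k|^{\alpha_k}\le4r^\alpha$. Pass from $x$ to $y$ by changing one coordinate at a time. By Cauchy–Schwarz, the left side of (P) is at most
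$$d\sum_k\frac1{|I_k|}\int_Q\int_{I_k}\big(w(x)-w(x_1,\dots,x_{k-1},t,x_{k+1},\dots,x_d)\big)^2\,dt\,dx .$$
Applying (1) on each line, and then (A2), gives (P).

For (C), let $\tau_Q$ be a product of one-dimensional cutoffs with values in $[0,1]$, as in (A3) with $\rho=15r/16$ and $R=r$. Then $|\partial_k\tau_Q|\le1/h_k$, where $h_k=r^{\alpha/\alpha_k}/32$. Hence
$$\Gamma^{\rm ax}\tau_Q\le\sum_k\alpha_k(2-\alpha_k)\int_{\mathbb R}\frac{1\wedge (t/h_k)^2}{|t|^{1+\alpha_k}}\,dt=4\sum_kh_k^{-\alpha_k}\le2^{12}d\,r^{-\alpha},$$
and (A3) gives (C). ∎

From now on we use only symmetry, (P) and (C). Constants $c,C>0$ depend only on $d,N,p,q,C_0$. Section 7 shows that $C_0$ can be chosen to depend only on $d,\Lambda,N$; this is not needed for the theorems of [3].

Note that $\tau_B$ and $\tau_\Omega$ belong to $H$, that $\tau_B=1$ on $K$, and that $\tau_\Omega=1$ on $B$.

**Lemma 4.** *There is $C_1\ge1$ such that, if $\varphi\in H$, $0<a\le|\Omega|$ and $|\{\varphi\ne0\}|\le a$, then*
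$$\|\varphi\|_2^2\le C_1a^{1/N}\mathcal E(\varphi).$$

*Proof.* Define $r\le1$ by $r^{\alpha\beta}=a/|\Omega|$. Let $Q\subset M_1$ be a translate of $M_r$. Then $a/|Q|=|\Omega|/|M_1|\le15/16$, so $\varphi$ vanishes on at least a sixteenth of $Q$. Thus (P) gives $\int_Q\varphi^2\le16C_0r^\alpha\mathcal E_Q(\varphi)$.

Up to a null set, $M_1$ is covered by such translates with overlap at most $2^d$: in each coordinate, use consecutive intervals and slide the last one back inside $(-1,1)$. Sum over these boxes and use $r^\alpha\le(a/|\Omega|)^{1/N}$. ∎

By Fatou's lemma, $H$ is complete for the norm $(\|\varphi\|_2^2+\mathcal E(\varphi))^{1/2}$. By Lemma 4 with $a=|\Omega|$, it is therefore a Hilbert space with inner product $\mathcal E$. For bounded $g$ on $\Omega$, the Riesz theorem gives a unique $Gg\in H$ with
$$\mathcal E(Gg,\varphi)=(g,\varphi)\qquad\text{for all }\varphi\in H.$$
The *Green operator* $G$ is symmetric, since $(g,Gg')=\mathcal E(Gg,Gg')=(Gg,g')$.

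## 3. A maximum principle

**Lemma 5.** *Let $s\in(N,\infty]$ and $g\in L^s(\Omega)$. Let $\tau\in H$ satisfy $\Gamma\tau\le L^2$, where $L\ge0$. Let $w\in V$ be nonpositive outside $\Omega$, and put $A=\{w>0\}$. Suppose that*
$$\mathcal E(w,\varphi)\le\mathcal E(\tau,\varphi)+(g,\varphi)$$
*for all test functions $\varphi$ that vanish outside $A$. Then*
$$w\le C_s\big(L|A|^{1/(2N)}+\|g\|_s\big),$$
*where $C_s$ may also depend on $s$.*

*Proof.* We may assume $|A|>0$ and, by letting $L$ decrease, $L>0$. For $0<a\le|\Omega|$ put
$$h=h(a)=8C_1\big(La^{1/(2N)}+\|g\|_s\,a^{1/N-1/s}\big).$$
We claim that, for every $k\ge0$,
$$|\{w>k\}|\le a\quad\Longrightarrow\quad|\{w>k+h\}|\le a/2.\tag{2}$$

Test with $\varphi=\min\{(w-k)^+,h\}$. This is a nondecreasing $1$-Lipschitz function of $w$, so $\mathcal E(\varphi)\le\mathcal E(w,\varphi)$. The integrand of $\mathcal E(\tau,\varphi)$ vanishes unless $x$ or $y$ lies in $\{w>k\}$. Young's and Hölder's inequalities therefore give
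$$\mathcal E(\varphi)\le\mathcal E(\tau,\varphi)+(g,\varphi)\le\tfrac12\mathcal E(\varphi)+L^2a+h\|g\|_s\,a^{1-1/s}.$$
By Lemma 4 and the choice of $h$,
$$h^2|\{w>k+h\}|\le\|\varphi\|_2^2\le2C_1a\big(L^2a^{1/N}+h\|g\|_s\,a^{1/N-1/s}\big)\le h^2a/2.$$
This proves (2).

Start from $k=0$, $a=|A|$, and apply (2) repeatedly. We get $w\le\sum_{j\ge0}h(2^{-j}|A|)$. Summing the two geometric series and using $|A|\le2^d$ finishes the proof. ∎

Let $g\ge0$ be bounded. Apply the lemma with $\tau=0$, first to $-Gg$ with right-hand side $0$, and then to $Gg$. This gives
$$0\le Gg\le C_s\|g\|_s\qquad(s>N).\tag{3}$$

## 4. A lower bound for the Green operator

**Proposition 6.** *For every bounded $g\ge0$, we have $Gg\ge c\int_Kg$ on $K$.*

*Proof.* Call a measurable set $F\subset B$ *large* if $|F|\ge\delta$. The constant $\delta>0$ is fixed in Step 1.

**Step 1: from averages to points.** *For bounded $g\ge0$ and $m\ge0$,*
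$$[Gg]_F\ge m\ \text{ for all large }F\quad\Longrightarrow\quad Gg\ge m/2\ \text{ on }K.\tag{4}$$

By (3) we may assume $m>0$. Put $w=\tau_B-Gg/m$. The set $A=\{w>0\}$ lies in $B$, and $Gg<m$ on $A$. So $A$ is not large, that is, $|A|<\delta$.

Since $g\ge0$, we have $\mathcal E(w,\varphi)\le\mathcal E(\tau_B,\varphi)$ for all test functions. Lemma 5 gives $w\le C\delta^{1/(2N)}$. Fix $\delta$ so that this bound is at most $1/2$. As $\tau_B=1$ on $K$, (4) follows.

**Step 2: two large sets.** *There is $c_0>0$ such that*
$$[G1_E]_F\ge c_0|E|\qquad\text{for all large }E,F.\tag{5}$$

For $a,b>0$ and real $s,t$, we have the identity
$$(a-b)\Big(\frac{s^2}a-\frac{t^2}b\Big)=(s-t)^2-\Big(s\sqrt{b/a}-t\sqrt{a/b}\Big)^2 .$$
When $s=t=1$, the last square equals $4\sinh^2(\frac12\log\frac ab)$, which is at least $(\log a-\log b)^2$.

Let $v=G1_E+\varepsilon$ with $\varepsilon>0$, and let $\eta=\tau_\Omega$. Then $\eta^2/v\in H$ and $\eta=1$ on $B$. The identity, with $(a,b,s,t)=(v(x),v(y),\eta(x),\eta(y))$, yields
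$$\int_E\frac1v=\mathcal E\Big(v,\frac{\eta^2}v\Big)\le\mathcal E(\eta)-\mathcal E_B(\log v).$$
Since $\mathcal E(\eta)\le2\int_\Omega\Gamma\eta\le C$, both $\int_E1/v$ and $\mathcal E_B(\log v)$ are at most $C$. By Cauchy–Schwarz and (P),
$$\big([\log v]_E-[\log v]_F\big)^2\le\delta^{-2}\int_B\int_B(\log v(x)-\log v(y))^2\,dx\,dy\le C.$$
Using Jensen's inequality twice,
$$\log[v]_F\ge[\log v]_F\ge[\log v]_E-C\ge-\log[1/v]_E-C\ge\log|E|-C'.$$
Letting $\varepsilon\to0$ proves (5).

**Step 3: symmetry.** Let $E$ be large. By (5) and (4), $G1_E\ge c_0|E|/2$ on $K$. Hence, for bounded $g\ge0$,
$$[Gg]_E=\frac{(Gg,1_E)}{|E|}=\frac{(g,G1_E)}{|E|}\ge\frac{c_0}2\int_Kg.$$
This holds for every large $E$. A second use of (4) gives $Gg\ge\frac{c_0}4\int_Kg$ on $K$. ∎

## 5. Proof of Theorem 1

Put $S=\inf_Ku+\|T_u\|_q+\|f\|_q$. We may assume that $S$ is finite. Since $u^-=0$ on $\Omega$, symmetry gives $\mathcal E(u^-,\varphi)=-(T_u,\varphi)$ for every test function $\varphi$. As $u^+=u+u^-$,
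$$\mathcal E(u^+,\varphi)\ge(f-T_u,\varphi).\tag{6}$$

Choose $s\in(N,\infty)$ with $s'=s/(s-1)>p$. Let $t>0$ be such that $E=K\cap\{u>t\}$ has positive measure. Put
$$\lambda=\frac{t}{C_s|E|^{1/s}},\qquad w=\lambda\,G1_E-u^+ .$$
Clearly $w\le0$ outside $\Omega$. By (3) we have $\lambda G1_E\le t$, so $w\le0$ on $E$ as well. A test function $\varphi$ that vanishes outside $\{w>0\}$ therefore vanishes on $E$. For such $\varphi$, (6) gives
$$\mathcal E(w,\varphi)=\lambda\int_E\varphi-\mathcal E(u^+,\varphi)\le(T_u-f,\varphi).$$
Lemma 5, with exponent $q$ and $\tau=0$, yields $w\le C\|T_u-f\|_q$. Together with Proposition 6, this gives
$$c\lambda|E|\le\lambda\,G1_E\le u+C\|T_u-f\|_q\qquad\text{on }K.$$
Taking the infimum over $K$, we obtain
$$t\,|K\cap\{u>t\}|^{1/s'}\le CS\qquad\text{for all }t>0.$$
Since $p<s'$,
$$\int_Ku^p\le p\int_0^\infty t^{p-1}\min\big\{|K|,(CS/t)^{s'}\big\}\,dt\le C'S^p.\qquad∎$$

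## 6. Proof of Theorem 2

**Scaling.** Let $Q=M_r(z)\subset\Omega$ and $\Psi x=z+(r^{\alpha/\alpha_k}x_k)_k$. The map $\Psi$ sends $M_\rho(x)$ onto $M_{r\rho}(\Psi x)$. Hence the kernel $\tilde\mu(x,A)=r^\alpha\mu(\Psi x,\Psi A)$ is symmetric and satisfies (P) and (C) with the same $C_0$. A right-hand side $f$ becomes $r^\alpha f\circ\Psi$, whose $L^q(\Omega)$ norm is at most $r^{\alpha(1-\beta/q)}\|f\|_q$.

Put $\gamma=1/N-1/q\in(0,1]$. Since $\alpha\beta\ge1$, we have $\alpha\ge\alpha(1-\beta/q)\ge\gamma$. So Theorem 1 with $p=1$ gives
$$[v]_{M_{r/2}(z)}\le C\Big(\inf_{M_{r/2}(z)}v+r^\alpha\sup_{M_{15r/16}(z)}T_v+r^\gamma\|f\|_q\Big)\tag{7}$$
whenever $v\in V(Q)$ is nonnegative in $Q$ and solves the equation in $Q$ with right-hand side $f$ or $-f$.

**Decay of oscillation.** Let $\theta\in[2^{-\gamma/2},1)$, to be fixed below. Until then, constants do not depend on $\theta$. We may assume that $\|u\|_{L^\infty(\mathbb R^d)}+\|f\|_q$ is finite and nonzero, and we normalise it to equal $1-\theta$.

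Fix $z\in K$. Put $Q_0=\mathbb R^d$, and for $n\ge1$ put $r_n=2^{-n-1}$ and $Q_n=M_{r_n}(z)\subset B$. We construct closed intervals $J_0\supset J_1\supset\cdots$ such that
$$|J_n|=\theta^n\qquad\text{and}\qquad u\in J_n\ \text{ a.e. on }Q_n.$$
Since $\theta>2/3$, we can take $J_0$ and $J_1$ centred at $0$.

Suppose that $J_0,\dots,J_n=[a,b]$ have been found, with $n\ge1$. Let $v$ be $u-a$ or $b-u$. On $Q_j$, for $j\le n$, we have $v^-\le\theta^j-\theta^n$. Thus $v\ge0$ on $Q_n$, and
$$v^-\le(1-\theta)\sum_{j=1}^n\theta^{j-1}1_{Q_j^c}.$$
Let $x\in M_{15r_n/16}(z)$ and $1\le j\le n$. By (C), $\mu(x,Q_j^c)\le\Gamma\tau_{Q_j}(x)\le C_0r_j^{-\alpha}$. Since $2^\alpha\theta\ge2^{\gamma/2}$, for almost every such $x$,
$$r_n^\alpha T_v(x)\le2C_0(1-\theta)\theta^{n-1}\sum_{j=1}^n(2^\alpha\theta)^{j-n}\le C(1-\theta)\theta^n.$$
Also $r_n^\gamma\|f\|_q\le(1-\theta)\theta^n$. Adding the inequalities (7) for $u-a$ and $b-u$, with $r=r_n$, gives
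$$\theta^n\le C_2\Big(\theta^n-\operatorname*{osc}_{Q_{n+1}}u+(1-\theta)\theta^n\Big).$$
Now fix $\theta=\max\{2^{-\gamma/2},\,1-1/(2C_2)\}$. Then
$$\operatorname*{osc}_{Q_{n+1}}u\le(2-\theta-1/C_2)\,\theta^n\le\theta^{n+1},$$
so a suitable interval $J_{n+1}\subset J_n$ exists.

**Conclusion.** Define $\kappa\in(0,1)$ by $\theta=2^{-2N\kappa}$. Let $y\ne z$ be Lebesgue points of $u$ in $K$, and let $n\ge0$ be the largest index with $y\in Q_n$. Both $u(y)$ and $u(z)$ lie in $J_n$. Since $y\notin Q_{n+1}$ and $\alpha/\alpha_k\le2N$, we have $|y-z|\ge2^{-2N(n+2)}$. Therefore
$$|u(y)-u(z)|\le\theta^n\le\theta^{-2}|y-z|^\kappa.$$
Undoing the normalisation proves Theorem 2. ∎

## 7. Uniformity in the orders

The theorems of [3] are now proved. It remains to justify our additional claim that the constants depend on the $\alpha_k$ only through the bound $N$. It suffices to prove (1) with $b=2(2-a)$, an estimate of Bourgain–Brezis–Mironescu type [1]. Indeed, since $1/\alpha_k\le N$, the proof of Lemma 3 then gives $C_0=d\Lambda\max\{8N,2^{12}\}$.

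Let $I=(0,\ell)$, and set
$$D(h)=\int_0^{\ell-h}(w(s+h)-w(s))^2\,ds,\qquad\Phi(t)=\int_0^t\frac{D(h)}{h^{1+a}}\,dh.$$
We may assume $\Phi(\ell)<\infty$. The triangle inequality gives $D(h)\le4D(h/2)$, and hence $\Phi(t)\le2^{2-a}\Phi(t/2)$. So for $t\le\ell$,
$$\int_{t/2}^tD\le t^{1+a}\big(\Phi(t)-\Phi(t/2)\big)\le t^{1+a}(1-2^{a-2})\Phi(t)\le(2-a)\,t^{1+a}\Phi(\ell).$$
Summing over $t=2^{-j}\ell$, $j\ge0$, gives $\int_0^\ell D\le2(2-a)\ell^{1+a}\Phi(\ell)$. This is (1) with $b=2(2-a)$. ∎
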